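\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}\newcommand{\ft}{\mathfrak t}
\newcommand{\GG}{\mathbb G}\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\NN}{\mathbb N}
\newcommand{\bp}{\bar\partial}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
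\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A short proof of foliated principalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, Abramovich, Belotto da Silva, Temkin and W{\l}odarczyk showed that an ideal on a smooth space carrying a normal crossings divisor and a foliation is principalized by weighted blow-ups aligned with the foliation. We give a short, self-contained proof of all parts of their theorem, algebraic and analytic. The center is found by assigning costs to derivations and applying words in these derivations to the ideal. This needs no induction on dimension, no coefficient algebras and no transcendental coordinates. One comparison lemma then shows that the center is unique, that its invariant is semicontinuous, and that the invariant improves after blowing up.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
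\tableofcontents

\section{Introduction}

\emph{Principalization} turns an ideal into a monomial by blowing up, and it is the usual road to resolution of singularities. When the ambient space carries a foliation, a careless choice of center can make the foliation more singular, so one asks for centers in good position with respect to it. Belotto da Silva \cite{Bel-global,Bel-local} posed this problem. He solved it for invariant ideals, for foliations of rank one, and locally in general. The full solution is due to Abramovich, Belotto da Silva, Temkin and W{\l}odarczyk \cite{ABTW}. They apply it to the resolution of Darboux integrable foliations, and it has since been used in the study of log canonical foliations \cite{BS}.

The purpose of this paper is to give a simpler proof of their result, Theorem \ref{thm:main} below. The statement and the sequence of blow-ups are theirs, see Remark \ref{rk:same}. What is new is the construction of the centers and the proof of their properties. We use the definitions of \cite{ABTW} but none of its results, and no other resolution theorem.

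\subsection{Principalization on a foliated space}
We begin with the vocabulary of the theorem, indicating where each notion is made precise.

\smallskip\noindent
\emph{Foliated logarithmic varieties.} These are triples $(X,\cF,E)$. Here $X$ is a smooth variety over a field of characteristic $0$ or a complex manifold, and $E$ is a simple normal crossings divisor. We write $\cD_X$ for the sheaf of derivations and $\cD^{\log}_X$ for those tangent to $E$. The foliation $\cF\subset\cD_X^{\log}$ is a coherent subsheaf closed under brackets, which need not be saturated. It is \emph{smooth}, respectively \emph{logarithmically smooth}, if it is a subbundle of $\cD_X$, respectively of $\cD_X^{\log}$. For \emph{$\cK$-monomial} foliations see Definition \ref{def:monomial}.

\smallskip\noindent
\emph{Centers.} A center $J$ gives positive rational weights to some local coordinates, and it is \emph{$\cI$-admissible} if all elements of $\cI$ have weight at least $1$, see Definition \ref{def:center}. It is \emph{$\cF$-aligned} if it splits into a part transverse to $\cF$ and a part invariant under $\cF$, see Definition \ref{def:aligned}.

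\smallskip\noindent
\emph{Blow-ups and transforms.} A center has a \emph{cobordant blow-up} $B_+\to X$, which carries an action of $\GG_m$, and a \emph{weighted blow-up} $[B_+/\GG_m]\to X$, which is an orbifold. On either one, ideals and foliations have a \emph{controlled} and a \emph{strict} transform, see Section \ref{ssec:blowups}.

\subsection{Main result}

\begin{theorem}[Foliated principalization, {\cite[Theorem 1.2.1]{ABTW}}]\label{thm:main}
Let $(X,\cF,E)$ be a foliated logarithmic variety and $\cI$ a coherent ideal which is not zero on any component.\footnote{On a component where $\cI=0$ the center is the whole component, and the blow-up is empty.} Take $X_0=X$ in the algebraic case, and any relatively compact open $X_0\subset X$ in the analytic case. Choose between weighted and cobordant blow-ups, and between controlled and strict transforms. Then there is a finite sequence of blow-ups
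\[
(X_0,\cF_0,E_0)\leftarrow(X_1,\cF_1,E_1)\leftarrow\cdots\leftarrow(X_k,\cF_k,E_k)
\]
with centers $J_i$, such that the successive transforms $\cF_i$ and $\cI_i$ have the following properties.
\begin{enumerate}
\item $\cI_k=\cO_{X_k}$. For controlled transforms, $\cI\cO_{X_k}$ is therefore locally principal and monomial.
\item Each $J_i$ is $\cF_i$-aligned and $\cI_i$-admissible.
\item If $\cF$ is logarithmically smooth, or $\cK$-monomial, then so is every $\cF_i$. For cobordant blow-ups, smoothness is preserved too.
\item Up to trivial blow-ups, the sequence commutes with field extensions and with smooth morphisms of foliated logarithmic varieties. It is equivariant for group actions and logarithmic derivations preserving the data.
\item If $\cF(\cI)\subset\cI$, then each $J_i$ is $\cF_i$-invariant.
\item In the analytic case there is a proper bimeromorphic principalization $X'\to X$ which, near any compact subset of $X$, is a finite sequence of weighted blow-ups satisfying \textup{(1)--(5)}.
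\end{enumerate}
\end{theorem}

\subsection{Method of proof}

\subsubsection{The original argument}
The proof in \cite{ABTW} is an induction on dimension. One restricts a coefficient Rees algebra to a hypersurface of maximal contact, finds a center there, and lifts it along the flow of a vector field of $\cF$. Since flows are transcendental, one needs a splitting theorem over partial completions, an algebraization result, and a replacement lemma comparing different lifts. Ideals of infinite $\cF$-order form a second case, which rests on analytic flows and the Lefschetz principle. A further induction shows that the invariant drops.

\subsubsection{Words and costs}
We stay in the local ring of $X$ and weight the derivations rather than the coordinates. Suppose $x_1,\dots,x_{i-1}$ have been chosen. Give the vector fields of $\cF$ killing them the least cost $w_i$ for which no composition of total cost below $1$ takes an element of $\cI$ to a unit. If $w_i>0$, a composition of cost exactly $1$ provides the next coordinate $x_i$. If $w_i=0$, continue with $\cD_X^{\log}$ in place of $\cF$, and after that with $\cD_X$. Derivations of cost zero may be used freely, so they preserve the resulting center by construction. This takes the place of lifting along flows.

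Each $x_i$ comes with a formula expressing it as an iterated derivative of an element of $\cI$. Lemma \ref{lem:comparison} says that such formulas bound the weights of every competing center. The formulas remain true at nearby points, after a smooth pullback, and on the blow-up. Uniqueness, semicontinuity, functoriality and the improvement of the invariant all follow from this.

\subsubsection{Relation to earlier work}
Resolution by maximal weighted centers is due to Abramovich, Temkin and W{\l}odarczyk \cite{ATW} and to McQuillan \cite{McQ}. Cobordant blow-ups come from W{\l}odarczyk \cite{Wlo}, as does the idea of proving uniqueness by showing that a competing center contains the chosen coordinates. The use of $\cF$, $\cD^{\log}_X$, $\cD_X$ in succession is taken from \cite{ABTW}.

The closest precursor of our construction is that of Brais \cite{Brais}, who extends work of Abramovich, Quek and Schober on plane curves. With no foliation and no divisor, he reads each weight from the Newton set and takes an iterated partial derivative as the next coordinate. He also anticipates applications to foliations. A singular foliation has no partial derivatives to offer, and words in noncommuting derivations are our substitute. Measuring a function by the cheapest word taking it to a unit is the \emph{nonholonomic order} of sub-Riemannian geometry \cite{Bellaiche}. Step 3 in the proof of Theorem \ref{thm:existence} is an algebraic relative of a theorem of Loizides and Meinrenken \cite[Theorem 4.1]{LM}.

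\subsubsection{An example}
On the $(u,v)$-plane let $\cF$ be generated by $\partial=\partial_u+(1+v)\partial_v$ and let $\cI$ be generated by $f=v-u$. At the origin $\partial f=v$ vanishes and $\partial^2f$ does not, so $w_1=1/2$ and $x_1=v$. No nonzero element of $\cF$ kills $v$, so $w_2=0$. The derivation $\partial_u$ kills $v$ and takes $f$ to a unit, so $w_3=1$ and $x_3=f$. The center thus gives weight $1/2$ to $v$ and weight $1$ to $v-u$. Lifting along the flow reaches the same center through the first integral $\log(1+v)-u$.

\subsection{Algebraic and analytic settings}
The two settings are treated together. Points of varieties are closed points. In the analytic setting $\Spec$ is the analytic spectrum and $\GG_m=\mathbb C^*$. On an orbifold we work in \'etale charts. \emph{Coordinates} are functions with independent differentials. A full system of coordinates is \emph{adapted to $E$} at a point if it includes equations for the components of $E$ through that point. These equations are called \emph{divisorial}, and the other coordinates \emph{free}.

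\subsection{Structure of the paper}
Section \ref{sec:frames} sets up the language. Section \ref{sec:construction}, the core of the paper, constructs the center. Section \ref{sec:aligned} checks that it is aligned in the exact sense of \cite{ABTW}. Section \ref{sec:blowup} shows that the invariant improves, and Section \ref{sec:classes} that the three classes of foliations are preserved. Theorem \ref{thm:main} is proved in Section \ref{sec:final}.

\section{Filtrations, centers and frames}\label{sec:frames}

Throughout, $(\cO,\fm)$ is the local ring of $X$ at a point $p$, and we use the same symbol for a sheaf and for its stalk.

\subsection{Filtrations}
A \emph{filtration} is a decreasing family of ideals $(A_a)_{a\in\QQ}$ of $\cO$ such that $A_aA_b\subset A_{a+b}$, $A_a=\cO$ for $a\le0$, and $A_a\subset\fm$ for $a>0$. Once a filtration is fixed, we put
\[
\cD(c)=\{\theta\in\cD_X\mid \theta A_a\subset A_{a-c}\text{ for all }a\}.
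\]
These modules increase with $c$, and $A_b\,\cD(c)\subset\cD(c-b)$.

\begin{lemma}[Dual derivations]\label{lem:dual}
Let $x_j\in A_{w_j}$ and $\partial_j\in\cD(w_j)$, for $j$ in a finite set, and suppose that the matrix $M=(\partial_jx_h)$ is invertible. Then the linear combinations $\bp_j$ of these derivations defined by $\bp_jx_h=\delta_{jh}$ satisfy $\bp_j\in\cD(w_j)$.
\end{lemma}
\begin{proof}
The matrices whose $(j,h)$ entry lies in $A_{w_h-w_j}$ form an $\cO$-algebra. It contains $M$, hence also $M^{-1}$ by Cayley--Hamilton. Now $\bp_j=\sum_h(M^{-1})_{jh}\partial_h$.
\end{proof}

\subsection{Centers}

\begin{definition}[Center]\label{def:center}
Coordinates $x_i$ with positive rational weights $w_i$ \emph{present} the family of ideals
\[
J_a=\bigl(x^\alpha\mid \textstyle\sum\alpha_iw_i\ge a\bigr),\qquad a\in\QQ.
\]
A \emph{center} is a family $J=(J_a)$ of ideal sheaves which locally is either of this form or trivial, that is, $J_a=\cO_X$ for all $a$. Its \emph{support} is $V(J)=V(J_1)$. It is \emph{$\cI$-admissible} if $\cI\subset J_1$, and \emph{invariant} under a derivation if every $J_a$ is.
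\end{definition}

In \cite{ABTW} the same center is recorded by the Rees algebra $\bigoplus J_at^a$, the integral closure of $\cO_X[x_it^{w_i}]$. At a point of its support $J$ is a filtration, whose graded ring is the polynomial ring in the $x_i$ over $\cO/(x)$. For this filtration and $c\ge0$, the Leibniz rule gives
\begin{equation}\label{eq:criterion}
\theta\in\cD(c)\iff \theta x_j\in J_{w_j-c}\ \text{ for all }j.
\end{equation}
The next two lemmas are standard. In both, $J$ is presented by $(x_i,w_i)$ at a point $p\in V(J)$.

\begin{lemma}[Change of presentation]\label{lem:change}
Any elements $y_i\in J_{w_i}$ with independent differentials at $p$ present $J$ at $p$, with the same weights. This also holds in any adic completion of $\cO$.
\end{lemma}
\begin{proof}
We have $(y)=(x)$, so the same functions $u$ complete $x$ and $y$ to coordinate systems centered at $p$. The automorphism $(x,u)\mapsto(y,u)$ of the noetherian ring $\widehat\cO$ maps $J_a\widehat\cO$ into itself, hence onto itself. Conclude by faithful flatness.
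\end{proof}

\begin{lemma}[Presentation by eigenfunctions]\label{lem:eigen}
Let $u$ be a coordinate system centered at $p$. Suppose that $J$ is invariant under a set $\ft$ of \emph{diagonal} derivations $\sum a_ku_k\partial_{u_k}$, with $a_k$ constant. Then $J\widehat\cO$ has a presentation in which each $x_i$ is replaced by one of its $\ft$-eigencomponents. If the $dx_i$ together with some other given differentials are independent at $p$, this can be retained. In the analytic case the new functions converge.
\end{lemma}
\begin{proof}
The action of $\ft$ on $\widehat\cO/\fm^\nu\widehat\cO$ is diagonal, so the eigencomponents of $x_i$ lie in $(J_{w_i}+\fm^\nu)\widehat\cO$ for all $\nu$, hence in $J_{w_i}\widehat\cO$. They are subseries of $x_i$, so they converge if $x_i$ does. Expanding the wedge product of the differentials at $p$, we can choose one component of each $x_i$ so that it stays nonzero. Apply Lemma \ref{lem:change}.
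\end{proof}

\subsection{Frames}\label{ssec:frames}
A \emph{weight sequence} $w=(w_1,\dots,w_r)$ is a sequence of rational numbers in $[0,1]$ made of three nonincreasing \emph{blocks}, each of which ends with its only zero. An example is $(\frac12,0,1,0,0)$. We order weight sequences lexicographically; none is a proper initial segment of another. We set
\[
\cG_i=\cF,\qquad \cG_i=\cD_X^{\log}\qquad\text{or}\qquad\cG_i=\cD_X
\]
according as $i$ is in the first, second or third block. The $\cG_i$ increase with $i$ and are closed under brackets.

\begin{definition}[Frame]
A \emph{frame} of weight $w$ is a sequence of functions $x_1,\dots,x_r$, with $x_i=0$ when $w_i=0$, such that whenever $w_i>0$ the coherent sheaf
\[
\cL_i=\{\theta\in\cG_i\mid \theta x_j=0\text{ for all }j<i\}
\]
has a section $\partial_i$ with $\partial_ix_i=1$. We define $\cL_i$ by the same formula when $w_i=0$.
\end{definition}

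In sums, matrices and monomials involving the $x_j$ or $\partial_j$, indices of weight zero are omitted. The matrix $(\partial_jx_h)$ is unitriangular. So the $x_j$ are coordinates, they present a center $J(x)$, and
\begin{equation}\label{eq:decomp}
\cG_i=\cL_i\oplus\bigoplus_{j<i}\cO\,\partial_j.
\end{equation}
Fix $i$, and let $\bp_h\in\cG_i$, for $h<i$, be the combinations of $(\partial_j)_{j<i}$ dual to $(x_j)_{j<i}$. Let $\theta\in\cL_i$ and let $\eta$ be a derivation with $[\eta,\theta]\in\cG_i$. Since $[\eta,\theta]x_h=-\theta\eta x_h$ for $h<i$, we get
\begin{equation}\label{eq:bracket}
[\eta,\theta]=\theta^*-\sum_{h<i}(\theta\eta x_h)\,\bp_h\qquad\text{with }\theta^*\in\cL_i.
\end{equation}
Note that $\cG_i$, $\cL_i$ and these two formulas involve only the $x_j$ and $w_j$ with $j<i$.

A \emph{letter} is a section of some $\cL_j$, tagged with the index $j$, and its \emph{cost} is $w_j$. A \emph{word} $P$ is a finite, possibly empty, sequence of letters. It acts on functions by composition, and its cost $|P|$ is the sum of the costs of its letters.

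\begin{definition}[Certified, admissible and optimal frames]\label{def:optimal}
A frame is
\begin{enumerate}
\item \emph{certified} for $\cI$ if, whenever $w_i>0$, one has $x_i=P_if_i$ for some $f_i\in\cI$ and some word $P_i$ in $\cL_1,\dots,\cL_i$ of cost $1-w_i$;
\item \emph{admissible} for $\cI$ if $J=J(x)$ satisfies $\cI\subset J_1$ and $\cL_i(J_a)\subset J_{a-w_i}$ for all $i$ and $a$;
\item \emph{optimal} for $\cI$ if it is both certified and admissible.
\end{enumerate}
\end{definition}

By \eqref{eq:criterion} and coherence, a frame of germs with one of these properties keeps it on a neighborhood.

\section{Construction of the canonical center}\label{sec:construction}

\subsection{Existence}

\begin{theorem}[Optimal frames exist]\label{thm:existence}
Near every $p\in V(\cI)$ there is an optimal frame which vanishes at $p$.
\end{theorem}
\begin{proof}
We construct $w_i$ and $x_i\in\fm$ one index at a time, subject to Definition \ref{def:optimal}(1) and to the condition
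\begin{equation}\tag{$*_i$}
P(\cI)\subset\fm\quad\text{for every word $P$ in $\cL_1,\dots,\cL_i$ with }|P|<1.
\end{equation}
Condition $(*_0)$ says that $p\in V(\cI)$. Suppose that the indices below $i$ have been treated, and that fewer than three zeros have occurred. Then $\cL_i$ is defined.

\smallskip\noindent
\emph{Step 1: the weight.} Consider a word in $\cL_1,\dots,\cL_i$ taking an element of $\cI$ to a unit. Say it has $b$ letters from $\cL_i$ and its other letters cost $c$ in total. Condition $(*_i)$ asks that $c+bw_i\ge1$ for all such words. This is automatic if $c\ge1$. Only finitely many values $c<1$ are possible, and for them $b\ge1$ by $(*_{i-1})$. So we may let $w_i$ be the largest of the numbers $(1-c)/b$ with $c<1$, or $0$ if there are none. It is the least nonnegative cost for which $(*_i)$ holds. If $w_{i-1}>0$ then $\cL_i\subset\cL_{i-1}$, so $w_i\le w_{i-1}$.

Define
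\[
A_a=\{g\in\cO\mid Pg\in\fm\text{ for every word $P$ in $\cL_1,\dots,\cL_i$ with }|P|<a\}.
\]
The Leibniz rule reads $P(gg')=\sum (P'g)(P''g')$, the sum being over the splittings of $P$ into complementary subwords. It shows that $A$ is a filtration. By construction $\cI\subset A_1$ and $\cL_j\subset\cD(w_j)$ for $j\le i$. Hence $x_h=P_hf_h\in A_{w_h}$ for $h<i$, and $\bp_h\in\cD(w_h)$ by Lemma \ref{lem:dual}.

\smallskip\noindent
\emph{Step 2: the coordinate.} If $w_i=0$, put $x_i=0$. Otherwise Step 1 provides a unit of the form
\[
Q\theta Pf,\qquad f\in\cI,\quad\theta\in\cL_i,\quad |Q|+w_i+|P|\le1,
\]
where $Q$ and $P$ are words in $\cL_1,\dots,\cL_i$. By $(*_i)$ the total cost of any such expression is exactly $1$. Choose one in which $Q$ has as few letters as possible. We claim that $Q$ is empty.

If not, write $Q=Q_0\eta$. The letter $\eta$ lies in $\cG_i$, which is closed under brackets, so \eqref{eq:bracket} gives
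\[
Q\theta Pf=Q_0\theta\eta Pf+Q_0\theta^*Pf-\sum_{h<i}Q_0\bigl((\theta\eta x_h)\cdot\bp_hPf\bigr).
\]
The first two terms are not units, by the choice of $Q$. So for some $h$ and some complementary subwords $Q',Q''$ of $Q_0$, both $Q'\theta\eta x_h=Q'\theta\eta P_hf_h$ and $Q''\bp_hPf$ are units. As $\bp_hPf\in A_{1-|P|-w_h}$, the second forces $|Q''|\ge1-|P|-w_h$, that is, $|P_h|\le|Q''|+|P|$. Therefore
\[
|Q'|+w_i+|\eta P_h|\ \le\ |Q'|+|Q''|+|\eta|+w_i+|P|\ =\ 1.
\]
Since $Q'$ is shorter than $Q$, the first unit contradicts our choice. This proves the claim.

Put $x_i=Pf$. Then $|P|=1-w_i$, so $x_i\in\fm$, and $\theta x_i$ is a unit. Take $\partial_i=(\theta x_i)^{-1}\theta$.

The nonzero $x_i$ are coordinates, so there are at most $\dim X$ of them. The process therefore reaches a third zero, at an index $r$, and yields a certified frame. Let $J=J(x)$, and let $A$ be the filtration of Step 1 for $i=r$. We have $J_a\subset A_a$. If equality holds, the frame is admissible and we are done.

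\smallskip\noindent
\emph{Step 3: $A=J$.} Let $a>0$. The module $\cL_r$ consists of all derivations killing $x$, and it has cost zero. So the image of $A_a$ in the regular local ring $\cO/(x)$ is a proper ideal stable under all derivations. In characteristic zero such an ideal vanishes, since a nonzero element of least order would have a derivative of smaller order. Thus $A_a\subset(x)$. In particular some weight is positive, because $0\ne\cI\subset A_1$.

Let $0=b_0<b_1<\cdots$ be the weights of the monomials in $x$. It suffices to show that
\[
A_a\subset J_{b_{m+1}}\qquad\text{whenever }a>b_m,
\]
and we have just done so for $m=0$. We induct on $m$. Let $m\ge1$ and $g\in A_a$, where we may assume $b_m<a\le b_{m+1}$. By induction $g\in J_{b_m}$. After subtracting an element of $J_{b_{m+1}}\subset A_a$, we have $g=\sum g_\alpha x^\alpha$, where every monomial present has weight $b_m$ and $g_\alpha\notin(x)$.

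Suppose the sum is not empty, and let $i$ be the largest index for which $x_i$ divides one of its monomials. Since $\partial_i$ kills the earlier coordinates,
\[
\partial_ig\equiv\sum\alpha_ig_\alpha\,x^\alpha/x_i\pmod{J_{b_m}}.
\]
The right side has a nonzero initial form of weight $b_m-w_i$, which is $b_{m'}$ for some $m'<m$. So $\partial_ig\notin J_{b_{m'+1}}$. But $\partial_ig\in A_{a-w_i}$ and $a-w_i>b_{m'}$, contradicting the inductive hypothesis.
\end{proof}

\subsection{Uniqueness and semicontinuity}

\begin{lemma}[Comparison]\label{lem:comparison}
Near $p$, let $x$ be a certified frame of weight $w$, and let $\tilde x$ be an admissible frame of weight $\tilde w$ which vanishes at $p$. Then $w\le\tilde w$. If $w=\tilde w$, then $J(x)=J(\tilde x)$ at $p$, and in particular $x$ vanishes at $p$.
\end{lemma}
\begin{proof}
We use the filtration $\tilde J=J(\tilde x)$, and put a tilde on objects attached to $\tilde x$. We prove the following by induction on $i$:
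\begin{quote}
if $w_j=\tilde w_j$ for $j<i$ and $w_i\ge\tilde w_i$, then $w_i=\tilde w_i$, $\cL_i\subset\cD(w_i)$ and $x_i\in\tilde J_{w_i}$.
\end{quote}
Together with Lemma \ref{lem:change}, this gives the lemma.

Put $c=\tilde w_i$ and $S=\{j<i\mid w_j>c\}$. The two frames have the same $\cG_i$. Since $\tilde x$ is admissible, \eqref{eq:decomp} gives
\begin{equation}\label{eq:S}
\cG_i\subset\cD(c)+\sum_{j\in S}\cO\,\tilde\partial_j.
\end{equation}
For $h\in S$ we know that $x_h\in\tilde J_{w_h}$, so $\cD(c)$ maps $x_h$ into $\fm$. Apply \eqref{eq:S} to the $\partial_j$ with $j\in S$. It shows that, modulo $\fm$, the unitriangular matrix $(\partial_jx_h)_{j,h\in S}$ is a left multiple of $(\tilde\partial_jx_h)_{j,h\in S}$. The latter is therefore invertible. By Lemma \ref{lem:dual}, we may replace the $\tilde\partial_j$ in \eqref{eq:S} by derivations $\xi_j\in\cD(w_j)$ with $\xi_jx_h=\delta_{jh}$ for $j,h\in S$.

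Now write $\theta\in\cL_i$ as $\eta+\sum_{j\in S} g_j\xi_j$ with $\eta\in\cD(c)$. From $\theta x_j=0$ we get $g_j=-\eta x_j\in\tilde J_{w_j-c}$, so $\theta\in\cD(c)$. Thus $\cL_i\subset\cD(c)\subset\cD(w_i)$.

If $w_i=0$ nothing remains to be proved. Otherwise $x_i=P_if_i$, where $f_i\in\tilde J_1$ and every letter of $P_i$ lowers the filtration by at most its cost. Hence $x_i\in\tilde J_{w_i}$. Then $1=\partial_ix_i\in\tilde J_{w_i-c}$, which forces $w_i=c$.
\end{proof}

Consequently all optimal frames vanishing at $p\in V(\cI)$ define the same center at $p$ and have the same weight. We denote this weight by $w(p)$. It is our invariant, and \emph{larger values are better}. Taking $\tilde x$ optimal in the lemma gives:

\begin{corollary}[Lower bound]\label{cor:bound}
Let $x$ be a certified frame of weight $w$ on an open set $U$. Then $w(p)\ge w$ for all $p\in U\cap V(\cI)$, and the inequality is strict unless $x$ vanishes at $p$. If $x$ is optimal, equality holds exactly on $V(x)$.
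\end{corollary}

So $p\mapsto w(p)$ is lower semicontinuous on $V(\cI)$. It attains a minimum on every nonempty quasi-compact subset, because finitely many domains of optimal frames cover it.

\begin{definition}[Canonical center]
Suppose that $w(p)$ attains a minimum $\mu$ on $V(\cI)$. By Corollary \ref{cor:bound} the locus $w(p)=\mu$ is closed, and by Lemma \ref{lem:comparison} the centers of the optimal frames of weight $\mu$ glue to a center $J$ supported on it. We call $J$ the \emph{canonical center}. It is $\cI$-admissible.
\end{definition}

\subsection{Functoriality}

\begin{proposition}[Pullback]\label{prop:pullback}
Let $\phi\colon Y\to X$ be a smooth morphism or an extension of the ground field. Let $(Y,\cF_Y,E_Y)$ be such that $d\phi$ maps $\cF_Y$ onto $\phi^*\cF$ and $\cD_Y^{\log}$ onto $\phi^*\cD_X^{\log}$. Then, locally on $Y$, optimal frames for $\cI$ pull back to optimal frames for $\cI\cO_Y$. In particular, the pullback of the canonical center is either trivial or the canonical center of $Y$.
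\end{proposition}
\begin{proof}
By flatness, $d\phi$ maps the sheaf $\cL_i$ formed on $Y$ onto $\phi^*\cL_i$. Lifting the $\partial_i$ and the letters of the $P_i$ shows that the pullback is a certified frame, and \eqref{eq:criterion} shows that it is admissible. The last assertion follows from Corollary \ref{cor:bound}.
\end{proof}

Applied to \'etale morphisms, this defines the invariant and the canonical center on orbifolds. Applied to automorphisms, it shows that the center is invariant under every group preserving $(\cF,E,\cI)$.

\begin{proposition}[Invariance under derivations]\label{prop:delta}
Let $\delta\in\cD_X^{\log}$ satisfy $[\delta,\cF]\subset\cF$ and $\delta\cI\subset\cI$. Then the canonical center $J$ is invariant under $\delta$.
\end{proposition}
\begin{proof}
Take an optimal frame at $p\in V(J)$. We show by induction on $i$ that $[\delta,\cL_i]\subset\cD(w_i)$ and $\delta x_i\in J_{w_i}$. Let $\theta\in\cL_i$. For $h<i$ we have $\theta\delta x_h\in J_{w_h-w_i}$ and $\bp_h\in\cD(w_h)$. Since $[\delta,\theta]\in\cG_i$, formula \eqref{eq:bracket} gives $[\delta,\theta]\in\cD(w_i)$. It follows that $[\delta,P_i]$ lowers the filtration by at most $|P_i|=1-w_i$. Hence $\delta x_i=P_i\delta f_i+[\delta,P_i]f_i\in J_{w_i}$.
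\end{proof}

\section{Alignment of the canonical center}\label{sec:aligned}

From now on $J$ is the canonical center. Fix $p\in V(J)$ and an optimal frame there. Write $x=(x_1,\dots,x_l)$ for the coordinates of its first block and $y$ for those of its second block. Put $\cH=\cL_{l+1}$. By \eqref{eq:decomp} and Lemma \ref{lem:dual},
\begin{equation}\label{eq:split}
\cF=\cH\oplus\bigoplus_{j\le l}\cO\,\bp_j,\qquad \bp_jx_h=\delta_{jh},\qquad\bp_j\in\cD(w_j),\qquad\cH\subset\cD(0),
\end{equation}
where $\cH$ consists of the elements of $\cF$ killing $x$.

\subsection{The divisor}

\begin{lemma}[The center is adapted to $E$]\label{lem:adapted}
There is a coordinate system $(x,y,z,u)$ in $\cO$, centered at $p$, such that the $z_a$ are the equations of the components of $E$ through $p$, and $J$ is presented by $x$, $y$ and some of the $z_a$.
\end{lemma}
\begin{proof}
The $\partial_i$ of the first two blocks are logarithmic, so they annihilate the $dz_a$ at $p$, and they pair invertibly with $dx,dy$. Thus $(x,y,z)$ extends to a coordinate system $(x,y,z,u)$. The derivations $z_a\partial_{z_a}$ and $\partial_{u_b}$ are logarithmic and kill $x$ and $y$. They are therefore letters of cost zero, and they preserve $J$.

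Apply Lemma \ref{lem:eigen} to the $z_a\partial_{z_a}$ and $u_b\partial_{u_b}$. It replaces each coordinate $x_i$ of the third block by a series $g(x,y)z^\beta u^\gamma$ whose differential is independent of $dx,dy$. This series is a unit times some $z_a$ or some $u_b$. The second case is impossible, since $\partial_{u_b}$ preserves the proper ideal $J_{w_i}$. So $z_a\in J_{w_i}\widehat\cO\cap\cO=J_{w_i}$, and Lemma \ref{lem:change} applies.
\end{proof}

\subsection{The foliation}
Later sections use only \eqref{eq:split} and Lemma \ref{lem:adapted}. It remains to translate them into the following terms.

\begin{definition}[Aligned center, {\cite[Definition 4.4.1]{ABTW}}]\label{def:aligned}
A center with a presentation adapted to $E$ is \emph{$\cF$-aligned} if, at each point of its support, it is presented by free coordinates $x,y$ and divisorial coordinates $z$ such that:
\begin{enumerate}
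\item $\cF$ is generated by the $\partial_{x_i}$ and by derivations $\nabla_j$ with $\nabla_jx_i=0$ and $[\partial_{x_i},\nabla_j]=0$;
\item the center presented by $y,z$ alone is $\cF$-invariant.
\end{enumerate}
In the analytic case the coordinates must converge. In the algebraic case everything takes place in the $(x)$-adic completion of $\cO$, and the coordinates must be \emph{nested-regular}. This means that each initial segment, including the empty one, generates an ideal coming from $\cO$, and that the next coordinate lies in the completion of $\cO$ along this ideal.
\end{definition}

\begin{proposition}\label{prop:aligned}
The canonical center is $\cF$-aligned.
\end{proposition}
\begin{proof}
We use the classical projection onto the constants of a derivation, compare \cite[Theorem 30.1]{Mat} and \cite[Section 3]{ABTW}. Work in the $(x)$-adic completion of $\cO$, or in $\cO$ itself in the analytic case. Start with the coordinates of Lemma \ref{lem:adapted}, and with generators $\bp_1,\dots,\bp_l,\nabla_1,\dots,\nabla_m$ of $\cF$, where the $\nabla_j$ generate $\cH$. The generators take constant values on the $x_h$, so their iterated brackets lie in $\cH$.

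For $i=1,\dots,l$ in turn, let $\partial$ be the current $i$-th generator. Replace each coordinate $g$ among $y,z,u$ and each generator $\theta$ by
\[
\pi g=\sum_{\nu\ge0}\frac{(-x_i)^\nu}{\nu!}\,\partial^\nu g,\qquad
\pi\theta=\sum_{\nu\ge0}\frac{(-x_i)^\nu}{\nu!}\,(\ad\partial)^\nu\theta .
\]
In the analytic case these series converge: they are obtained by pulling back $g$ and $\theta$ under the time $T$ flow of $\partial$ and substituting $T=-x_i$ in the coefficients. We make three observations, using that submodules of finite modules are $\fm$-adically closed.
\begin{itemize}
\item We have $\pi\theta-\theta\in x_i\cH$. So we still have generators, and \eqref{eq:split} still holds.
\item We have $\pi g\equiv g\pmod{x_i}$, and each $x_i^\nu\partial^\nu$ preserves the ideals $J_a$ and $(z_b)$. So we still have a coordinate system adapted to $E$, and by Lemma \ref{lem:change} it still presents $J$.
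\item The sums $\partial(\pi g)$ and $[\partial,\pi\theta]$ telescope to zero. The corresponding relations for $\bp_h$ with $h<i$ survive, because $\bp_h$ commutes with $\partial$ and kills $x_i$.
\end{itemize}
At the end $\bp_i=\partial_{x_i}$, and (1) holds. Let $g$ be one of the presenting coordinates other than $x$, of weight $a$. Then $\nabla_jg$ lies in $J_a$ and is killed by all $\partial_{x_i}$. Its power series therefore involves only monomials of weight at least $a$ which are free of $x$. This proves (2). Finally, the $x_i$ lie in $\cO$ and the other coordinates are congruent to elements of $\cO$ modulo $(x)$, so the system is nested-regular.
\end{proof}

\section{The blown-up space}\label{sec:blowup}

\subsection{Blow-ups and transforms}\label{ssec:blowups}
We recall the constructions of \cite{Wlo,QR} and \cite[Section 6]{ABTW}. Let $N$ be the least common denominator of the weights of $J$, and put
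\[
\sigma\colon B=\Spec_X\bigoplus_{m\in\ZZ}J_{m/N}\,s^{-m}\longrightarrow X.
\]
The grading gives an action of $\GG_m$, and the complement of $V(s)$ is $X\times\GG_m$. If the $x_i$ present $J$ and $(x_i,u)$ is a coordinate system on $X$, then $(s,x_i',u)$ is one on $B$, where $x_i'=s^{-Nw_i}x_i$. By Lemma \ref{lem:adapted}, the divisor $E_B=\sigma^{-1}(E)\cup V(s)$ has simple normal crossings. The \emph{cobordant blow-up} $B_+\subset B$ is the complement of the common zeros of the $x_i'$. The \emph{weighted blow-up} $X'=[B_+/\GG_m]$ is an orbifold, proper over $X$ and isomorphic to it away from $V(J)$.

A derivation $\theta$ of $X$ acts on $\cO_B[1/s]$ by the rule $\theta s=0$. The \emph{controlled} and \emph{strict} transforms are
\begin{align*}
\cI^c&=s^{-N}\cI\cO_B,&
\cF^c&=\cO_B\cdot\bigl(\{s^a\theta\mid a\ge0,\ \theta\in\cF\}\cap\cD_B^{\log}\bigr),\\
\cI^s&=\cI\cO_B[1/s]\cap\cO_B,&
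\cF^s&=\cO_B[1/s]\cF\cap\cD_B^{\log}.
\end{align*}
Clearly $\cI^c\subset\cI^s$ and $\cF^c\subset\cF^s$. Both $\cF^c$ and $\cF^s$ are closed under brackets, since $[s^a\theta,s^b\eta]=s^{a+b}[\theta,\eta]$.

On $X'$ the transforms are given by the same formulas, with $s$ a local equation of the exceptional divisor. The quotient map $q\colon B_+\to X'$ is smooth, and the kernel of $dq$ is generated by the Euler field
\[
\epsilon=-s\partial_s+\sum Nw_i\,x_i'\partial_{x_i'}.
\]
Thus $dq$ identifies the logarithmic derivations killing $s$ with $q^*\cD_{X'}^{\log}$. This identification takes $\theta$ to $\theta$, so the transforms on $B_+$ are the pullbacks of those on $X'$. In particular Proposition \ref{prop:pullback} applies to $q$.

\begin{lemma}[Transforms of derivations]\label{lem:transform}
Work near a point of $V(J)$.
\begin{enumerate}
\item If $\theta\in\cD(c)$ and $Nc\in\NN$, then $s^{Nc}\theta$ is a derivation of $\cO_B$. It is logarithmic if $\theta$ is.
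\item In the notation of \eqref{eq:split}, $\cF^c$ is generated by $\cH$ and the derivations $\bp_j'=s^{Nw_j}\bp_j$, $j\le l$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The functions $s^{Nc}\theta x_j'=s^{-N(w_j-c)}\theta x_j$ and $s^{Nc}\theta u$ are regular. If $z$ is divisorial and $z'=s^{-m}z$, then $\theta z'/z'=\theta z/z$.

(2) The listed derivations lie in $\cF^c$ by (1). Conversely, write $\theta\in\cF$ as $\nabla+\sum_{j\le l}(\theta x_j)\bp_j$ with $\nabla\in\cH$. Then $s^a\theta=s^a\nabla+\sum(s^a\theta x_j')\,\bp_j'$. The coefficients are regular when $a\ge0$ and $s^a\theta$ is regular.
\end{proof}

So $\cF^c$ is coherent, and so is $\cF^s$, which is its saturation with respect to $s$.

\subsection{The invariant improves}

\begin{theorem}\label{thm:improve}
Let $\mu$ be the weight of the canonical center. On $B_+$ and on $X'$, with controlled or with strict transforms, the invariant is greater than $\mu$ at every zero of the transform of $\cI$.
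\end{theorem}
\begin{proof}
By Proposition \ref{prop:pullback} applied to $q$, it is enough to treat $B_+$. Over $X\smallsetminus V(J)$ the map $\sigma$ is a product with $\GG_m$, and the same proposition applies.

Near a point of $V(J)$ take an optimal frame $(x_i)$ of weight $w=\mu$. Attach to each letter $\theta\in\cL_i$ the derivation $\theta'=s^{Nw_i}\theta$. By Lemma \ref{lem:transform}(1), it lies in $\cF^c$, $\cD_B^{\log}$ or $\cD_B$ according to the block of $i$, and it kills $x_j'$ for $j<i$. Let $P_i'$ be the word obtained from $P_i$ by transforming each letter. As $|P_i|=1-w_i$, we have
\[
\partial_i'x_i'=1,\qquad x_i'=P_i'(s^{-N}f_i),\qquad s^{-N}f_i\in\cI^c.
\]
Thus $(x_i')$ is a certified frame of weight $\mu$ for $(\cF^c,\cI^c)$, and hence also for the larger pair $(\cF^s,\cI^s)$. It vanishes at no point of $B_+$. Corollary \ref{cor:bound} concludes the proof.
\end{proof}

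\section{Smooth, logarithmically smooth and $\cK$-monomial foliations}\label{sec:classes}

The arguments of this section are condensed versions of those in \cite{Bel-local} and \cite[Section 7]{ABTW}. Away from $V(J)$ the blow-ups are isomorphisms or products with $\GG_m$, so we work over a point $p\in V(J)$, with the notation of Section \ref{sec:aligned}.

\subsection{Smooth and logarithmically smooth foliations}

\begin{proposition}\label{prop:smooth}
If $\cF$ is logarithmically smooth, then on $B_+$ and on $X'$ its two transforms agree and are logarithmically smooth. If $\cF$ is smooth, then on $B_+$ they agree and are smooth.
\end{proposition}
\begin{proof}
Suppose $\cF$ is a subbundle of $\cD_X^{\log}$. Then so is its summand $\cH$; let $(\nabla_j)$ be a basis of it. Viewed on $B$, the $\nabla_j$ are independent in every fiber of $\cD_B^{\log}$, because their images under $d\sigma$ are. They kill $x_1',\dots,x_l'$, whereas $\bp_j'x_h'=\delta_{jh}$. By Lemma \ref{lem:transform}(2), $\cF^c$ is a subbundle of $\cD_B^{\log}$, and therefore equals $\cF^s$. This descends along $q$. For smooth foliations, repeat the argument on $B$ with $\cD$ in place of $\cD^{\log}$.
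\end{proof}

\subsection{$\cK$-monomial foliations}
Let $\cK$ be a subfield of the ground field. A diagonal derivation is \emph{$\cK$-diagonal} if its coefficients lie in $\cK$.

\begin{definition}[Monomial foliation, {\cite[Section 7.2]{ABTW}}]\label{def:monomial}
The foliation $\cF$ is \emph{$\cK$-monomial} if $\cD_X^{\log}/\cF$ is torsion free and every point has centered coordinates $(v,u)$, adapted to $E$, such that $\cF$ is generated by the $\partial_{v_k}$ and a set $\ft$ of $\cK$-diagonal derivations in $u$. The coordinates converge in the analytic case. In the algebraic case they are formal, over an extension of the residue field.
\end{definition}

\begin{proposition}\label{prop:monomial}
If $\cF$ is $\cK$-monomial, then on $B_+$ and on $X'$ its two transforms agree and are $\cK$-monomial.
\end{proposition}
\begin{proof}
In the algebraic case we extend scalars and complete the local rings.

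\smallskip\noindent
\emph{Step 1: monomial coordinates presenting $J$.} The derivations in $\ft$ vanish at $p$. So by \eqref{eq:split} the matrix $(\partial_{v_k}x_j)$ has rank $l$ at $p$, and we may replace $l$ of the $v_k$ by $x_1,\dots,x_l$. The span of the $\partial_{v_k}$ is the module of derivations killing $u$, so it is unchanged, and the elements of $\ft$ change only modulo this span. Thus we may assume $v=(x,v^\circ)$.

Now $\cH$ is generated by $\ft$ and the $\partial_{v_k^\circ}$, and it contains $\partial_{x_j}-\bp_j$. Hence $J$ is invariant under $\ft$ and under all $v_k\partial_{v_k}$. The divisorial coordinates $z$ are among the $u$, since the $\partial_{v_k}$ are logarithmic. By Lemma \ref{lem:eigen} we may take each $y_j$ to be a $\ft$-eigenfunction of the form $v^\beta g(u)$, with $dx,dy,dz$ still independent. If $\beta\ne0$, then $y_j$ is a unit times some $x_h$ or some $v_k^\circ$. The former contradicts independence, and the latter contradicts the invariance of $J$ under $\partial_{v_k^\circ}$. So the $y_j$ are functions of $u$ alone, with eigenvalues in $\cK$. We may use them in place of suitable free coordinates among the $u$. Now $J$ is presented by part of the monomial coordinate system $(v,u)$.

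\smallskip\noindent
\emph{Step 2: the transform.} Let $(s,v',u')$ be the induced coordinates on $B$. By Lemma \ref{lem:transform}(2), $\cF^c$ is generated by the $\partial_{v_k'}$ and by $\ft$, whose elements have the same expression in $u'$ as in $u$. These generators do not involve $s$, so $\cD_B^{\log}/\cF^c$ has no $s$-torsion. Hence $\cF^c=\cF^s$. The quotient is torsion free on $X\times\GG_m$, so it is torsion free. Both facts descend along $q$.

Let $b\in B_+$ lie over $p$, and let $\xi$ be a transformed coordinate of the center with $\xi(b)\ne0$. The hypersurface $\xi=\xi(b)$ is transverse to $\epsilon$. It is therefore a chart of $X'$ at $q(b)$, and on it $dq$ is the projection along $\epsilon$. If $\partial_\xi$ is one of the generators, replace it by $\xi\partial_\xi$. The projection then subtracts $\cK$-multiples of $\epsilon$ from the diagonal generators and fixes the others.

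So both on $B_+$ and on $X'$ we have coordinates $t_k$, not necessarily vanishing at the given point, with the following properties. The divisor is a union of some $V(t_k)$, and the foliation is generated by some of the $\partial_{t_k}$ and by $\cK$-diagonal derivations.

\smallskip\noindent
\emph{Step 3: centering.} Those $t_k$ for which $\partial_{t_k}$ is a generator can be removed from the diagonal generators, and then translated. Among the remaining coordinates, replace each unit $t_k$ by $\ell_k=\log(t_k/t_k(b))$. The diagonal generators take constant values in $\cK$ on the $\ell_k$. After $\cK$-linear changes of these generators and of the $\ell_k$, some generators $\eta_1,\dots,\eta_d$ satisfy $\eta_i\ell_k=\delta_{ik}$ and the others kill every $\ell_k$. For each coordinate $t_k$ not yet treated we have $\eta_it_k=a_{ik}t_k$ with $a_{ik}\in\cK$, and we replace $t_k$ by $t_k\exp(-\sum_ia_{ik}\ell_i)$. Then $\eta_i=\partial_{\ell_i}$, the other generators keep their form, and the coordinates are centered and adapted to the divisor.
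\end{proof}

\section{Proof of the main result}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The sequence.} As long as $\cI_i\ne\cO_{X_i}$, we blow up the canonical center $J_i$, whose weight we call $\mu_i$. In the cobordant case $X_i$ carries an action of $\GG_m^i$ with finite stabilizers which preserves the data. Indeed, if this holds for $X_i$, then $J_i$ is invariant by Proposition \ref{prop:pullback}, so the action lifts to $X_{i+1}$ and commutes with the new copy of $\GG_m$.

In the algebraic case the minimum $\mu_i$ exists by quasi-compactness. In the analytic case we run the process near the preimage $Z_i$ of the closure of $X_0$. Since weighted blow-ups are proper, $Z_i$ is compact or, in the cobordant case, the union of the orbits through a compact set. So the invariant has a minimum $\mu_i$ on $Z_i\cap V(\cI_i)$. We discard the closed set where it is smaller, and then blow up. We stop when $Z_i\cap V(\cI_i)$ is empty, and restrict everything to $X_0$.

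\smallskip\noindent
\emph{Termination.} By Theorem \ref{thm:improve} we have $\mu_0<\mu_1<\cdots$. Each $V(J_i)$ has codimension at most $n=\dim X$; in the cobordant case this is because it is a union of $i$-dimensional orbits in a space of dimension $n+i$. So each $\mu_i$ has at most $n+3$ entries. By Step 1 of Theorem \ref{thm:existence}, a positive entry has the form $(1-c)/b$, where $b$ is a positive integer and $c<1$ is an $\NN$-linear combination of the preceding entries. Once these are fixed, the entry cannot increase infinitely often. In an infinite sequence $(\mu_i)$ the entries would therefore become constant one after another, which is absurd.

\smallskip\noindent
\emph{Parts \textup{(1)--(3)}.} The process ends with $\cI_k=\cO_{X_k}$. At each step the pullback of the ideal is its controlled transform times a power of the exceptional ideal, which gives (1). Canonical centers are admissible by construction and aligned by Proposition \ref{prop:aligned}, which gives (2). Part (3) follows from Propositions \ref{prop:smooth} and \ref{prop:monomial}.

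\smallskip\noindent
\emph{Part \textup{(4)}.} Let $\phi\colon Y\to X$ be a smooth morphism of foliated logarithmic varieties, so that $\cF_Y$ is the preimage of $\phi^*\cF$ in $\cD_Y^{\log}$. Locally $Y$ is \'etale over $X\times\mathbb A^d$, and $\cF_Y$ is the direct sum of $\cO_Y\cF$ and the vertical logarithmic derivations. The blow-up of $J\cO_Y$ is the base change of that of $J$, and the vertical derivations preserve $J\cO_Y$. By flatness and Lemma \ref{lem:transform}(2), the transforms of $\cI\cO_Y$ are the pullbacks of those of $\cI$, and the transforms of $\cF_Y$ are generated by those of $\cF$ and the vertical derivations. So the blow-ups are again related by a smooth morphism of foliated logarithmic varieties. By Proposition \ref{prop:pullback}, $J\cO_Y$ is trivial or is the canonical center of $Y$, and we conclude by induction.

The same argument, without vertical derivations, applies to field extensions. It also applies to a trivial cobordant blow-up $Y\times\GG_m\to Y$, and shows that inserting one merely multiplies all later spaces by $\GG_m$. Equivariance for groups is the case of automorphisms.

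Let $\delta$ be as in Proposition \ref{prop:delta}. It preserves $J$, so by Lemma \ref{lem:transform}(1) it is a logarithmic derivation of $B$. It is $\GG_m$-invariant, so it descends to $X'$. Since $\delta(s^af)=s^a\delta f$ and $[\delta,s^a\theta]=s^a[\delta,\theta]$, it preserves both transforms of $\cI$ and of $\cF$. By induction it lifts through the whole sequence.

\smallskip\noindent
\emph{Part \textup{(5)}.} If $\cF(\cI)\subset\cI$, then at a point of $V(\cI)$ no word in $\cF$ takes an element of $\cI$ to a unit. So $w_1=0$, and $\cF=\cL_1$ preserves $J$. The hypothesis persists after blowing up: $\cF^c=\cO_B\cF$ preserves $\cI^c$, and $\cF^s$ preserves both $\cI\cO_B[1/s]$ and $\cO_B$, hence $\cI^s$. These inclusions descend along $q$.

\smallskip\noindent
\emph{Part \textup{(6)}.} Cover $X$ by relatively compact open sets. By (4), their weighted sequences agree on overlaps once the trivial steps are omitted. These identifications are canonical, so the final spaces, with their foliations and divisors, glue to $X'\to X$. This morphism is proper and bimeromorphic, since both properties are local on $X$. Over a relatively compact neighborhood of any compact set it is the finite sequence constructed above.
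\end{proof}

\begin{remark}[Comparison with the original invariant]\label{rk:same}
In $w(p)$, replace each positive entry $w_i$ by $1/w_i$, $\infty+1/w_i$ or $\infty+\infty+1/w_i$ according to its block, and delete the zeros. This reverses the order, and the result is the invariant $\inv_{\cF,p}(\cI)$ of \cite[Section 4.7]{ABTW}. Indeed, by \eqref{eq:criterion}, an aligned presentation of any $\cI$-admissible center is an admissible frame over $\widehat\cO$, and the proof of Lemma \ref{lem:comparison} is valid over $\widehat\cO$. With Proposition \ref{prop:aligned}, this shows that the canonical center is the unique aligned admissible center of maximal invariant. So the two constructions give the same blow-ups.
\end{remark}

\end{document}
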